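\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[Complete graphs moving by powers of Gauss curvature]
{A short proof of all time existence for complete graphs\\
moving by powers of Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\alpha>0$. A family of complete strictly convex hypersurfaces
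$\Sigma_t=F(M^n,t)$ in $\R^{n+1}$ moves by the \emph{$\alpha$-Gauss curvature
flow}, starting from $F_0:M^n\to\R^{n+1}$, when
\begin{equation}\label{flow}
\bd_tF(p,t)=K^\alpha(p,t)\,\vec n(p,t),\qquad \lim_{t\to0}F(p,t)=F_0(p).
\tag{$*$}
\end{equation}
Here $K$ is the Gauss curvature and $\vec n$ is the inward unit normal. For
graphs $x_{n+1}=u(x,t)$ the equation reads
\begin{equation}\label{graph}
u_t=(1+|Du|^2)^{-\frac{(n+2)\alpha-1}{2}}\,(\det D^2u)^\alpha. \tag{$**$}
\end{equation}

The flow goes back to Firey \cite{Fi}. Closed strictly convex hypersurfaces
contract to points, as shown by Tso \cite{Tso} for $\alpha=1$ and by Chow
\cite{Ch85} for every $\alpha$. For the mean curvature flow, Ecker and Huisken
\cite{EH} proved that entire graphs exist for all time with no growth
condition, and S\'aez and Schn\"urer \cite{SS} treated complete graphs over
subdomains of $\R^n$. The counterpart for \eqref{flow} is the following theorem
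of K.~Choi, Daskalopoulos, Kim and Lee. Our purpose is to give it a short proof.

\begin{theorem}[{\cite[Theorem 1.1]{CDKL}}]\label{main}
Let $\Omega\subset\R^n$ be open and convex, and let $u_0:\Omega\to\R$ have a
locally uniformly convex graph $\Sigma_0$. Suppose that
\begin{enumerate}
\item[(i)] $u_0\geq0$, and $u_0$ has a minimum point in $\Omega$;
\item[(ii)] $u_0(x)\to+\infty$ when $x$ tends to a point of $\bd\Omega$;
\item[(iii)] $u_0(x)\to+\infty$ when $|x|\to\infty$ in $\Omega$.
\end{enumerate}
Then, for every $\alpha>0$, equation \eqref{graph} has a solution
$u\in C^\infty(\Omega\times(0,\infty))$ with $D^2u>0$ such that
$u(\cdot,t)\to u_0$ locally uniformly as $t\to0$. The graphs $\Sigma_t$ of
$u(\cdot,t)$ over $\Omega$ are complete. Moreover, for every immersion $F_0$
with $F_0(M^n)=\Sigma_0$ there is a solution $F$ of \eqref{flow} with
$F(M^n,t)=\Sigma_t$ for all $0<t<\infty$.
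\end{theorem}

No differentiability is required of $u_0$. As in \cite{CDKL}, the convexity
hypothesis has the following meaning.

\begin{definition}[Local uniform convexity]\label{luc}
A complete convex hypersurface $\Sigma$ is \emph{locally uniformly convex} if
each compact subset of $\Sigma$ admits a constant $c>0$ with this property:
through every point $X$ of the subset there passes a complete convex $C^2$
hypersurface whose convex hull contains $\Sigma$ and whose principal curvatures
at $X$ exceed $c$.
\end{definition}

\begin{remark}[Rough parametrizations]\label{rough}
Since $\Sigma_0$ may have corners, we ask of the immersion $F_0$ only that it
be a local homeomorphism onto $\Sigma_0$. The maps $F(\cdot,t)$, $t>0$, are then
smooth immersions in the charts that any one of them induces on $M^n$. When
$F_0$ is a smooth immersion, these charts give the original smooth structure and
$F$ is smooth up to $t=0$; see Remark \ref{smooth}.
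\end{remark}

\noindent\emph{Discussion of the proof.}
The argument in \cite{CDKL} rests on three estimates with cut-off functions: one
for the gradient, one of Pogorelov type for the smallest principal curvature,
and one of Caffarelli--Nirenberg--Spruck type for the speed. It also uses a
$C^{2,\beta}$ estimate for the non-concave equation \eqref{graph}, a double
approximation through viscosity solutions, and a barrier with boundary for the
non-compact limit. The extensions by Li and Lv \cite{LL} and by Pan and Wei
\cite{PW} are built on the same three estimates.

We too approximate by closed hypersurfaces, but we use no cut-off function.
Each maximum principle is applied on the whole sphere of normal directions.
There are three ingredients.
\begin{enumerate}
\item[(a)] The Minkowski sum of a ball and a long ellipsoid is an inner barrier
that lasts as long as we wish. This gives the infinite lifespan, the fixed
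domain and, by convexity, the gradient bound.
\item[(b)] Once a fixed point stays enclosed, the Harnack inequality gives
$K^\alpha\leq At^{\theta-1}z$, where $z$ is the height and
$\theta=1/(1+n\alpha)$. Hence $e^{\beta t^\theta}z$ is a supersolution of a
linear parabolic equation, for a suitable $\beta$.
\item[(c)] If $R$ is the sum of the principal radii, then a negative power
$R^{-\gamma}$ is a supersolution of the same equation.
\end{enumerate}
The local curvature estimate is obtained by \emph{adding} these two
supersolutions. Higher regularity is classical, because the Legendre transform
turns \eqref{graph} into a concave equation.

Several ideas are borrowed. Localization by the height comes from \cite{CDKL},
and \eqref{CS} below is a sharp form of a Cauchy--Schwarz step in
\cite[Section 3]{CDKL}. Global estimates for the principal radii on the sphere
are standard for closed solutions \cite{Ch85,An00}. The Harnack inequality is
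due to Chow \cite{Ch91}, and the proof we include is that of Andrews
\cite{An94}. It was used to bound the speed by Hamilton \cite{Ha} and, for
non-compact solutions in a cylinder with $\alpha>1/2$, by B.~Choi, K.~Choi and
Daskalopoulos \cite[Section 3]{CCD}. For $\alpha=1/(n+2)$, Loftin and Tsui
\cite{LT} had already constructed non-compact solutions from the support
functions of closed ones, using a speed bound independent of the diameter. To
our knowledge, the new points are the barrier (a), the formulation (c), and the
additive localization.

\smallskip
Section \ref{prelim} contains the basic identities and the two classical
theorems that we quote. Sections \ref{lower} and \ref{speed} treat the
curvatures and the speed of closed solutions. In Section \ref{exist} we
construct the barrier and prove Theorem \ref{main}. No result of \cite{CDKL} is
used.

\subsection{Notation}
\begin{enumerate}
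\item A smooth hypersurface is \emph{strictly convex} if its principal
curvatures are positive.
\item $g$, $\nabla$ and $\Delta$ are the metric, connection and Laplacian of the
unit sphere $\Sn$. Indices refer to an orthonormal frame $e_1,\dots,e_n$, and
repeated indices are summed. For a function $S$ on $\Sn$ we put
$r[S]=\nabla^2S+Sg$.
\item For a symmetric matrix $N$, $\|N\|$ is the operator norm and
$Q(N)=\tr(N^2)+\alpha(\tr N)^2$.
\item The exponents $\theta$ and $\gamma$ are
\[
\theta=\frac1{1+n\alpha},\qquad \gamma=\frac{\alpha}{1+(n-1)\alpha}.
\]
\item $B_\rho$ and $B^{n+1}_\rho$ denote open balls in $\R^n$ and $\R^{n+1}$.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We quote the existence theorem for closed hypersurfaces
(\cite{Tso,Ch85,An00}, and \cite{An98} for curves), and the Evans--Krylov and
Schauder estimates for concave parabolic equations (\cite[Section 5.5]{Kr},
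\cite[Chapters IV and XIV]{Li}, \cite{Wa}).

\begin{theorem}[Closed solutions]\label{closed}
A smooth closed strictly convex hypersurface $\bd E_0$ evolves under
\eqref{flow} through smooth strictly convex hypersurfaces $\bd E_t$,
$0\leq t<T_*<\infty$. The convex bodies $E_t$ shrink to a point as $t\to T_*$.
\end{theorem}

\begin{theorem}[Concave equations]\label{EK}
Let $a$ be a smooth positive function on $\R^n$. Let $G$ be a smooth concave
function on the positive definite matrices, with positive definite derivative.
Suppose that $v$ is a smooth solution of $v_t=a(y)G(D^2v)$ on
$B_\delta(y_1)\times[t_0,t_1]$ with
\[
|y_1|+|v|+|Dv|\leq C,\qquad C^{-1}I\leq D^2v\leq CI .
\]
If $t_1-t_0\geq\delta$, each derivative of $v$ at $(y_1,t_1)$ is bounded in
terms of its order and $n,a,G,\delta,C$. The same holds when $t_1-t_0<\delta$,
with constants depending also on bounds for the derivatives of $v(\cdot,t_0)$.
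\end{theorem}

The last sentence is needed only in Remark \ref{smooth}.

We call a family as in Theorem \ref{closed} a \emph{closed solution}, and we
parametrize it by its outward normal $\nu\in\Sn$. Let
$S(\nu,t)=\max_{Y\in E_t}\langle Y,\nu\rangle$ be its support function. The
point with normal $\nu$ is $X=S\nu+\nabla S$, and its height is $z=X_{n+1}$. The
eigenvalues of $r=r[S]$ are the principal radii, and $\nabla_kr_{ij}$ is totally
symmetric. The flow becomes
\[
S_t=-f,\qquad f:=K^\alpha=(\det r)^{-\alpha}.
\]
Writing $r^{ij}$ for the inverse of $r$, we set
\[
R=\tr r=\Delta S+nS,\qquad H=\tr r^{-1},\qquad
\cL=\alpha f\,r^{ij}\nabla_i\nabla_j .
\]
Along any path of positive definite matrices $r$, the function
$f=(\det r)^{-\alpha}$ satisfies
\begin{equation}\label{der}
f'=-\alpha f\,r^{ij}r'_{ij}=-\alpha f\tr N,\qquad
f''=\alpha f\big(Q(N)-r^{ij}r''_{ij}\big),
\end{equation}
where $N=r^{-1/2}r'r^{-1/2}$. In particular, $(\det r)^{-\alpha}$ is a convex
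function of $r$.

\begin{proposition}
On a closed solution, with $N_k=r^{-1/2}(\nabla_kr)r^{-1/2}$,
\begin{align}
(\bd_t-\cL)X&=(n\alpha-1)f\nu, \label{X}\\
(\bd_t-\cL)R&\leq-\alpha f\sum_kQ(N_k). \label{R}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{X}]
We have $\nabla_iX=r_{ik}e_k$, and so
$\nabla_j\nabla_iX=(\nabla_kr_{ij})e_k-r_{ij}\nu$. By \eqref{der},
$\cL X=-\nabla f-n\alpha f\nu$. On the other hand, $X_t=-\nabla f-f\nu$.
\end{proof}

\begin{proof}[Proof of \eqref{R}]
Commuting derivatives on the unit sphere gives
\[
\Delta r_{ij}=\nabla_k\nabla_ir_{kj}=\nabla_i\nabla_jR+n\,r_{ij}-R\,g_{ij}.
\]
Since $R_t=-\Delta f-nf$, the second formula in \eqref{der} yields
\[
R_t=\cL R-\alpha f\sum_kQ(N_k)-\alpha f\,(RH-n^2)-nf .
\]
Finally, $RH\geq n^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Lower bounds on the principal curvatures}\label{lower}

Every principal curvature is at least $1/R$, so it suffices to bound the smooth
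function $R$ from above.

\begin{proposition}[A supersolution]\label{super}
On a closed solution, $(\bd_t-\cL)R^{-\gamma}\geq0$.
\end{proposition}

\begin{proof}
Let $N$ be a symmetric matrix with eigenvalues $\mu_i$, where $|\mu_1|=\|N\|$.
Then
\[
\mu_1^2=\Big(\tr N-\sum_{i>1}\mu_i\Big)^2
\leq\Big(\frac1\alpha+n-1\Big)\Big(\alpha(\tr N)^2+\sum_{i>1}\mu_i^2\Big)
=\frac{Q(N)-\mu_1^2}{\gamma},
\]
that is,
\begin{equation}\label{CS}
Q(N)\geq(1+\gamma)\|N\|^2 .
\end{equation}
The symmetry of $\nabla r$ gives $\nabla R=\sum_k(\nabla_kr)e_k$. Since
$\sum_k|r^{1/2}e_k|^2=R$, it follows that
\begin{equation}\label{gradR}
r^{ij}\nabla_iR\,\nabla_jR=\Big|\sum_kN_k\,r^{1/2}e_k\Big|^2
\leq R\sum_k\|N_k\|^2 .
\end{equation}
By \eqref{R}, \eqref{CS} and \eqref{gradR},
\[
(\bd_t-\cL)R^{-\gamma}\geq\frac{\gamma\alpha f}{R^{\gamma+1}}
\Big(\sum_kQ(N_k)-(1+\gamma)\frac{r^{ij}\nabla_iR\,\nabla_jR}{R}\Big)\geq0 .
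\qedhere
\]
\end{proof}

\begin{theorem}[Local bound for the principal radii]\label{radii}
Suppose that a closed solution satisfies $z>0$ for $0\leq t\leq T$ and
$f\leq At^{\theta-1}z$ for $0<t\leq T$. Put $\beta=|n\alpha-1|A/\theta$ and
$\Lambda=2e^{\beta T^\theta}$, and let $m,R_0>0$. If at time $0$ we have
$R\leq R_0$ wherever $z\leq\Lambda m$, then
\[
R\leq2^{1/\gamma}R_0\qquad\text{wherever }z\leq m\text{ and }0\leq t\leq T .
\]
\end{theorem}

\begin{proof}
By \eqref{X} and the choice of $\beta$, we have
$(\bd_t-\cL)(e^{\beta t^\theta}z)\geq0$ for $t>0$. Hence
\[
w=\Big(\frac{R_0}{R}\Big)^{\gamma}+\frac{e^{\beta t^\theta}z}{\Lambda m}
\]
is a supersolution on $\Sn\times(0,T]$, continuous up to $t=0$. At $t=0$ one of
its two positive terms is at least $1$ at every point. The maximum principle
gives $w\geq1$ throughout. Where $z\leq m$ the second term is at most $1/2$, so
the first is at least $1/2$.
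\end{proof}

\section{Speed estimates}\label{speed}

The next estimate will supply the hypothesis on $f$ in Theorem \ref{radii}.

\begin{theorem}[Speed bound]\label{sp}
If a closed solution exists on $[0,2T]$, then
\[
f(\nu,t)\leq2\,T^{-\theta}\,t^{\theta-1}\dist\big(X(\nu,t),E_{2T}\big)
\qquad\text{for }0<t\leq T .
\]
\end{theorem}

\begin{proof}
We first derive the Harnack inequality \cite{Ch91,An94}. Apply \eqref{der} in
the variable $t$, using $r_t=-r[f]$ and $r_{tt}=-r[f_t]$:
\[
f_t=\cL f+\alpha fH\,f,\qquad f_{tt}=\cL f_t+\alpha fH\,f_t+\alpha f\,Q(N).
\]
Since $Q(N)\geq(\frac1n+\alpha)(\tr N)^2$, the quotient $P=f_t/f=-\alpha\tr N$
satisfies
\[
(\bd_t-\cL)P-2\alpha\,r^{ij}\nabla_if\,\nabla_jP=\alpha\,Q(N)
\geq\frac{P^2}{1-\theta}.
\]
The maximum principle gives $P\geq-(1-\theta)/t$, which says that
$t^{1-\theta}f(\nu,t)$ is nondecreasing in $t$. Thus, for $Y\in E_{2T}$ and
$0<t\leq T$,
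\[
|X(\nu,t)-Y|\geq S(\nu,t)-S(\nu,2T)\geq\int_T^{2T}f(\nu,s)\,ds
\geq T\Big(\frac t{2T}\Big)^{1-\theta}f(\nu,t). \qedhere
\]
\end{proof}

\section{Long time existence}\label{exist}

We begin with a compact barrier that fits in a thin cylinder and survives for a
prescribed time.

\begin{proposition}[Barrier]\label{barrier}
Given $\rho,T>0$, there is a compact set $Z\subset\overline{B_{2\rho}(0)}\times\R$
with the following property. If a closed solution has $Y+Z\subset\inte E_0$ for
some $Y\in\R^{n+1}$, then it exists beyond time $T$, and
$B^{n+1}_\rho(Y)\subset E_t$ for $0\leq t\leq T$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the support function of the centered ellipsoid with $n$
horizontal semi-axes $\rho$ and vertical semi-axis $L\geq\rho$. Its Gauss
curvature is $\rho^{-2n}L^{-2}\sigma^{n+2}$. Let $Z$ be the convex body with
support function $k=\rho+\sigma\geq2\rho$. As $r[k]=\rho g+r[\sigma]$, the Gauss
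curvature of $\bd Z$ satisfies
\[
K_Z\leq\min\big\{\rho^{-n},\ \rho^{-2n}L^{-2}\sigma^{n+2}\big\}.
\]
Using the first bound where $\sigma^{n+2}\geq L$ and the second elsewhere, we get
\[
K_Z^\alpha/k\leq\max\big\{\rho^{-n\alpha}L^{-\frac1{n+2}},\
\rho^{-2n\alpha-1}L^{-\alpha}\big\}.
\]
We may therefore fix $L$ so large that $2^{n\alpha}K_Z^\alpha<k/(2T)$ on $\Sn$.

Take $Y$ as the origin. The function $S-(1-\frac t{2T})k$ is positive at $t=0$.
Suppose that it first vanishes at some point at a time $t\leq T$. There
$r[S]\geq(1-\frac t{2T})\,r[k]\geq\frac12r[k]$, so its time derivative is
\[
-f+\frac k{2T}\geq-2^{n\alpha}K_Z^\alpha+\frac k{2T}>0,
\]
which is impossible at a first zero. Hence $S>k/2\geq\rho$ for $t\leq T$, as
long as the solution exists. By Theorem \ref{closed}, it exists beyond $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After adding a constant, we may assume $u_0\geq1$. Let $E$ be the epigraph of
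$u_0$. By (ii) and (iii), the sets $\Omega_m=\{u_0\leq m\}$ are compact convex
subsets of $\Omega$. A convex function with compact sublevel sets grows at least
linearly, so
\begin{equation}\label{cone}
1\leq|X|\leq C_0X_{n+1}\qquad\text{for all }X\in E.
\end{equation}
By Definition \ref{luc}, there is $c_m>0$ such that at every point of $\Omega_m$
the function $u_0$ is touched from below by a $C^2$ function with Hessian greater
than $c_mI$ at that point. Consequently $u_0-\frac12c_m|x|^2-\ell$, with $\ell$
affine, never has an interior maximum on a segment in $\Omega_m$. In other words,
$u_0-\frac12c_m|x|^2$ is convex on $\Omega_m$.

\medskip
\noindent\emph{Step 1: The approximating sequence.}
For large $j\in\mathbb N$, let $w_j$ be the convolution of $u_0$ with an even
nonnegative mollifier. We take its radius $\varepsilon_j\leq1/j$ so small that
each closed $\varepsilon_j$-ball centered in $\Omega_j$ lies in $\Omega$, and
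$u_0$ oscillates by less than $1/j$ on it. Then, on $\Omega_m$ with $m\leq j$,
\begin{equation}\label{moll}
u_0\leq w_j\leq u_0+1/j,\qquad
|Dw_j|\leq\operatorname{Lip}(u_0|_{\Omega_{m+1}}),\qquad D^2w_j\geq c_{m+1}I .
\end{equation}
Define
\[
E^j_0=\{(x,z)\in\Omega_j\times\R:\ w_j(x)-z+z^2/j\leq0\}.
\]
This is a compact convex subset of $E$ lying over $\Omega_{j/4}$. Each compact
subset of $\inte E$ lies in $\inte E_0^j$ for large $j$. The defining function
has positive definite Hessian and takes negative values, so $\bd E^j_0$ is smooth
and strictly convex. Let $\bd E^j_t$ be the closed solution that it generates.

Below the height $j/4$, the hypersurface $\bd E_0^j$ is the graph of
$\phi_j\circ w_j$, where $\phi_j$ is the inverse of $z\mapsto z-z^2/j$ on
$[0,j/4]$. The function $\phi_j$ is convex and $1\leq\phi_j'\leq2$. Hence
\eqref{moll} provides, for each $m$, a constant $R_0(m)$ such that
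\begin{equation}\label{init}
R\leq R_0(m)\qquad\text{on }\bd E_0^j\cap\{z\leq m\},\text{ for all large }j.
\end{equation}

\medskip
\noindent\emph{Step 2: Estimates up to second order.}
Fix $T>0$ and a ball $\overline{B_{2\rho}(x_0)}\subset\Omega$. In what follows
$j$ is large, and the constants do not depend on $j$. Let $Z$ be given by
Proposition \ref{barrier} for $\rho$ and $2T$. Choose $Y=(x_0,m)$ so high that
$Y+Z\subset\inte E$. Then $Y+Z\subset\inte E^j_0$, and so
\[
B_\rho^{n+1}(Y)\subset E_t^j\subset E\qquad\text{for }0\leq t\leq2T.
\]
Therefore $u^j(x,t)=\min\{z:(x,z)\in E^j_t\}$ is a smooth solution of
\eqref{graph} on $B_\rho(x_0)\times[0,2T]$. It is convex in $x$ and lies between
$u_0$ and $m$, which bounds its gradient on every smaller ball.

Since $Y\in E^j_{2T}$, Theorem \ref{sp} and \eqref{cone} give, with
$A=2T^{-\theta}C_0(1+|Y|)$,
\begin{equation}\label{lin}
K^\alpha\leq A\,t^{\theta-1}z\qquad\text{on all of }\bd E^j_t,\quad 0<t\leq T.
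\end{equation}
Theorem \ref{radii} and \eqref{init} now give $R\leq2^{1/\gamma}R_0(\Lambda m)$
where $z\leq m$. Altogether, on $B_{\rho/2}(x_0)\times(0,T]$,
\begin{equation}\label{est}
u_0\leq u^j\leq m,\qquad|Du^j|\leq C,\qquad 0<u^j_t\leq Ct^{\theta-1},\qquad
D^2u^j\geq C^{-1}I .
\end{equation}
For $t\geq\tau>0$, equation \eqref{graph} then bounds $\det D^2u^j$ from above,
and hence $D^2u^j\leq C_\tau I$.

\medskip
\noindent\emph{Step 3: Higher derivatives.}
Let $x_1\in B_{\rho/4}(x_0)$, $t_1\in[2\tau,T]$ and $y_1=Du^j(x_1,t_1)$. By
\eqref{est}, the values of $u^j(x,t_1)-\langle x,y_1\rangle$ on
$\bd B_{\rho/4}(x_1)$ exceed its value at $x_1$ by a fixed positive amount. Also,
$u_t^j$ is bounded for $t\geq\tau$. So there is $\delta\in(0,\tau)$, independent
of $j,x_1,t_1$, such that for $(y,t)\in B_\delta(y_1)\times[t_1-\delta,t_1]$ the
maximum in
\[
v(y,t)=\max_{|x-x_1|\leq\rho/4}\big(\langle x,y\rangle-u^j(x,t)\big)
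\]
is attained at an interior point $x$. Thus $v$ is smooth, with $Dv=x$,
$D^2v=(D^2u^j)^{-1}$ and $v_t=-u^j_t$. Equation \eqref{graph} becomes
\[
v_t=-(1+|y|^2)^{-\frac{(n+2)\alpha-1}2}\,(\det D^2v)^{-\alpha},
\]
which is concave by \eqref{der}. Theorem \ref{EK} bounds every derivative of $v$
at $(y_1,t_1)$. Since $Du^j(\cdot,t)$ is the inverse of $Dv(\cdot,t)$, every
derivative of $u^j$ at $(x_1,t_1)$ is bounded as well.

\medskip
\noindent\emph{Step 4: Passing to the limit.}
As $x_0$, $\tau$ and $T$ are arbitrary, a diagonal subsequence of $u^j$ converges
in $C^\infty_{\rm loc}(\Omega\times(0,\infty))$ to a solution $u$ of
\eqref{graph} with $D^2u>0$. We have $u^j(\cdot,0)=\phi_j\circ w_j\to u_0$, so
integrating the bound on $u^j_t$ in \eqref{est} gives
\[
u_0\leq u\leq u_0+Ct^\theta/\theta\qquad\text{on }B_{\rho/2}(x_0)\times(0,T].
\]
Thus $u(\cdot,t)\to u_0$ locally uniformly. Since $u\geq u_0$, the sublevel sets
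of $u(\cdot,t)$ are compact. Its graph $\Sigma_t$ is therefore a closed subset of
$\R^{n+1}$, and so it is complete. The bound \eqref{lin} passes to $\Sigma_t$.

\medskip
\noindent\emph{Step 5: The parametrization.}
The curves $X(t)=(x(t),u(x(t),t))$ with $X'=K^\alpha\vec n$ are given by the
smooth ordinary differential equation $x'=-K^\alpha Du/\sqrt{1+|Du|^2}$ in
$\Omega$. Along such a curve, \eqref{lin} gives
$|(\log X_{n+1})'|\leq At^{\theta-1}$ on $(0,T]$. The height thus changes by at
most a fixed factor on $(0,T]$, and $x(t)$ stays in a compact subset of $\Omega$.
Hence the curves exist for all $t>0$ and define diffeomorphisms
$\Phi_t:\Sigma_1\to\Sigma_t$ with $\Phi_1=\mathrm{id}$. By \eqref{lin} again,
$\Phi_t$ converges locally uniformly, as $t\to0$, to a continuous map
$\Phi_0:\Sigma_1\to\Sigma_0$.

This map is onto. Indeed, for $x\in\Omega$ the points $\Phi_t^{-1}(x,u(x,t))$
have bounded height as $t\to0$, and $\Phi_0$ sends any of their limit points to
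$(x,u_0(x))$. Next, for two of the curves $X$ and $\tilde X$, convexity of
$\Sigma_t$ gives
\[
\frac12\frac d{dt}|X-\tilde X|^2
=K^\alpha(X)\langle\vec n(X),X-\tilde X\rangle
+K^\alpha(\tilde X)\langle\vec n(\tilde X),\tilde X-X\rangle\leq0 .
\]
So $|\Phi_0(p)-\Phi_0(q)|\geq|p-q|$, and $\Phi_0$ is a homeomorphism. The family
$F(\cdot,t)=\Phi_t\circ\Phi_0^{-1}\circ F_0$ solves \eqref{flow} and has image
$\Sigma_t$.
\end{proof}

\begin{remark}[Smooth initial data]\label{smooth}
We verify the last assertion of Remark \ref{rough}. If $F_0$ is a smooth
immersion, then $u_0$ is smooth, and all derivatives of $u^j(\cdot,0)$ are
locally bounded uniformly in $j$. Each point of the graph of $u^j(\cdot,0)$ over
$B_{\rho/2}(x_0)$ then lies on a ball of fixed radius contained in $E^j_0$.
Comparison with shrinking spheres and the gradient bound give
$u^j(x,2t)-u^j(x,0)\leq Ct$ there for small $t$. Theorem \ref{sp} with $T=t$ now
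shows that $u^j_t\leq C$, so the bounds of Step 2 hold down to $t=0$. By Step 3
and the last sentence of Theorem \ref{EK}, $u\in C^\infty(\Omega\times[0,\infty))$.
The differential equation in Step 5 is then smooth up to $t=0$. Hence $\Phi_0$ is
a diffeomorphism, and $F$ is a smooth family of immersions on
$M^n\times[0,\infty)$.
\end{remark}

\end{document}
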